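\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\C{{\bf C}}

\begin{document}

\title{On the GGC property of tilted stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\alpha$ be a positive $\alpha$-stable variable, $\beta=\alpha/(1-\alpha)$, and $G_\alpha$ the density of $S_\alpha^{-\beta}$. S.~Fourati obtained an exponential representation of $G_\alpha$, and deduced that it is hyperbolically completely monotone exactly when $1/3\le\alpha\le1/2$. We refine this theorem by finding all the pairs $(\alpha,c)$ for which $x^cG_\alpha(x)$ is, up to a constant, the density of a generalized gamma convolution (GGC). For $\alpha<1/3$ there is a finite critical value of $c$, the first zero of an explicit integral. As a consequence, for $q>0$, $S_\alpha^{-q}$ is GGC if and only if $\alpha\le1/2$ and $q\ge\beta$.
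\end{abstract}

\maketitle

{\bf R\'esum\'e}

Nous pr\'ecisons un th\'eor\`eme de S.~Fourati en d\'eterminant tous les couples $(\alpha,c)$ pour lesquels $x^cG_\alpha(x)$ est proportionnelle \`a une densit\'e GGC. Pour $\alpha<1/3$, la valeur critique de $c$ est le premier z\'ero d'une int\'egrale explicite. Nous en d\'eduisons quelles puissances n\'egatives d'une variable stable positive sont GGC.

\section{Introduction}

We study the place of the negative powers of a positive stable variable $S_\alpha$ in the chain
$$\text{HCM}\subset\text{GGC}\subset\text{self-decomposable}\subset\text{infinitely divisible},$$
where HCM stands for hyperbolically completely monotone densities and GGC for generalized gamma convolutions. Put $\beta=\alpha/(1-\alpha)$. W.~Jedidi and Th.~Simon \cite{JS} showed that $S_\alpha^{-q}$, $q>0$, is infinitely divisible if and only if $q\ge\beta$. They also showed that it is self-decomposable if moreover $\alpha\le1/2$, and GGC if $\alpha\le1/4$ and $q\ge4\alpha$. P.~Bosch and Th.~Simon \cite{BS16} obtained the HCM property for $\alpha\le1/2$ and $q\ge1$, and it was conjectured \cite{Bosch,BS16} to persist down to $q=\beta$. S.~Fourati \cite{Fou} then found an exponential representation of the density $G_\alpha$ of $S_\alpha^{-\beta}$. She deduced that $G_\alpha$ is anti-HCM for $\alpha>1/2$, HCM for $1/3\le\alpha\le1/2$, and neither for $\alpha<1/3$. Her results decide whether $G_\alpha$ is a GGC density when $\alpha\ge1/3$, but not when $\alpha<1/3$. In that range the recent account of M.~Wang \cite{Wang} records the GGC property of $S_\alpha^{-q}$ only for $q\ge\min(4\alpha,1)$.

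If a density $g$ is HCM, all its tilts $x^cg(x)$ are GGC after normalization. The largest admissible $c$ therefore measures how far $g$ is from being HCM. We prove a version of Fourati's representation and trichotomy for each tilt of $G_\alpha$; her statements are the limit $c\to\infty$. For $c>\alpha-1$ let $X_c$ have a density proportional to $x^cG_\alpha(x)$. Thus $X_0=S_\alpha^{-\beta}$, and the laws of the $X_c^{1-\alpha}$ form the two-parameter Mittag-Leffler family \cite{Pit}. We show that
$$X_c\text{ is GGC}\iff\alpha\le1/2\ \text{ and }\ c\le c^*(\alpha).$$
Here $c^*(\alpha)=+\infty$ for $1/3\le\alpha\le1/2$, while for $\alpha<1/3$ it is the first positive zero of
\begin{equation}\label{Lambda}
\Lambda_\alpha(c)=\Im\int_0^\infty\big(\delta+s-e^{2i\pi\alpha}s^\alpha\big)^{-c-1}ds,\qquad\delta=(1-\alpha)\alpha^\beta .
\end{equation}
This zero exists, exceeds $3/2$, and is equivalent to $-\log_2(1-3\alpha)$ as $\alpha\uparrow1/3$. We also settle the two larger classes: $X_c$ is always infinitely divisible, and it is self-decomposable if and only if $\alpha\le1/2$. Finally, $S_\alpha^{-q}$ is GGC if and only if $\alpha\le1/2$ and $q\ge\beta$. So for negative powers the conjectured range, which is wrong for the HCM property, is exact for the GGC property.

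Part 2 collects the known results that we use. In part 3 we study the argument, along rays, of the moment generating function of a geometric mean of two gamma variables. The main result is stated and proved in part 4. Part 5 gives explicit information on $c^*(\alpha)$, and part 6 treats self-decomposability and the other powers.

\section{Preliminaries}

We write $\gamma_u$ for a gamma variable of shape $u$ and rate $1$. The factors of a product of random variables are independent. For $H$ holomorphic on $\C\setminus]-\infty,0]$, $H(-t^+)$ is its limit at $-t$ from the upper half plane.

\subsection{HCM functions and GGC variables}
Let $H$ be holomorphic on $\C\setminus]-\infty,0]$ and positive on $]0,\infty[$, with $\Im H\le0$ on the upper half plane. Then $H$ is a Stieltjes function, and \cite[Chapters 6 and 7]{SSV}
\begin{equation}\label{exprep}
H(z)=H(1)\exp\int_0^\infty\Big(\frac1{z+t}-\frac1{1+t}\Big)\theta(t)\,dt,
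\end{equation}
where $\theta(t)=-\pi^{-1}\arg H(-t^+)\in[0,1]$ almost everywhere. Such a function is HCM when $\theta$ is non decreasing and, in the terminology of \cite{Fou}, anti-HCM when $\theta$ is non increasing.

A variable $X\ge0$ is GGC when
\begin{equation}\label{thorin}
\log\E e^{-\lambda X}=-d\lambda-\int\log\Big(1+\frac\lambda b\Big)U(db)
=-d\lambda+\int_0^\infty\Big(\frac1{\lambda+r}-\frac1r\Big)U(]0,r])\,dr
\end{equation}
for a positive measure $U$ on $]0,\infty[$, its Thorin measure. The drift $d$ is the left end of the support of $X$. We use the following facts.

\begin{proposition}\label{facts}\
\begin{enumerate}
\item \cite{Bon92} The GGC class is the weak closure of the finite gamma convolutions. It contains the lognormal laws, and every density of the form $Cx^a\E e^{-xY}$ with $Y$ GGC, since these densities are HCM.
\item \cite{Bon92} If $X$ is GGC and $d=0$, the mass of $U$ is $m=\sup\{s:\E X^{-s}<\infty\}$. If $0<m<\infty$, the density of $X$ is $x^{m-1}$ times a completely monotone function.
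\item \cite[Theorem 1]{Bon15} An independent product of GGC variables is GGC.
\item \cite[Theorem 4]{BS15} $\gamma_u^{-s}$ is GGC for all $u,s>0$.
\end{enumerate}
\end{proposition}

\subsection{Stable random variables}
Let $0<\alpha<1$ and $\E e^{-\lambda S_\alpha}=e^{-\lambda^\alpha}$. Note that $\delta=\max_{s>0}(s^\alpha-s)$. The classical series for the stable density \cite{Zol} gives
\begin{equation}\label{series}
G_\alpha(z)=\frac1{\pi\beta z}\sum_{n\ge1}(-1)^{n-1}\frac{\Gamma(1+\alpha n)}{n!}\sin(\pi\alpha n)\,z^{(1-\alpha)n}.
\end{equation}
From now on $H(z)=e^{\delta z}G_\alpha(z)$. The only result of \cite{Fou} that we need is its Theorem 4.1.

\begin{theorem}[Fourati]\label{fou}
$H$ has the representation \eqref{exprep}, with $\theta$ continuous and $0<\theta<1$. Moreover $H(z)\sim C_0z^{-\alpha}$ at $0$ and $H(z)\sim C_\infty z^{-1/2}$ at infinity, where $C_0>0$ and $C_\infty=(2\pi\beta)^{-1/2}\alpha^{\beta/2}$.
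\end{theorem}

Both equivalents are uniform in $|\arg z|\le\pi$, by \eqref{series} and by Wright's expansion \cite{Wri}.

\section{The argument of an auxiliary function}

In this part $\alpha\in]0,1[$ is arbitrary. For $u,v>0$, and $B$ a beta variable with parameters $u,v$, put
$$f_{u,v}(z)=\E\exp\big(z\gamma_u^\alpha\gamma_v^{1-\alpha}\big)=\E\big(1-zB^\alpha(1-B)^{1-\alpha}\big)^{-u-v}.$$
The first expression converges for $|z|<y_*:=\alpha^{-\alpha}(1-\alpha)^{\alpha-1}=\delta^{\alpha-1}$. The second continues it to $\C\setminus[y_*,\infty[$. With $D=z\,d/dz$, the Taylor coefficients give
\begin{equation}\label{contig}
f_{u+1,v}=f_{u,v}+\frac\alpha uDf_{u,v},\qquad f_{u,v+1}=f_{u,v}+\frac{1-\alpha}vDf_{u,v}.
\end{equation}
Fix $v$. For $\zeta=x+i\chi$ with $0<\chi<\pi(1-\alpha)$, let
$$F_u(\zeta)=f_{u,v}(-e^\zeta),\qquad A_u(\zeta)=-\arg F_u(\zeta)=\arg f_{u,v}\big(e^xe^{i(\pi-\chi)}\big).$$
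The argument is $0$ at $x=-\infty$, and is continued along horizontal lines as long as $F_u\ne0$. We also put
$$a_u=\min\Big(\frac u\alpha,\frac v{1-\alpha}\Big).$$

\begin{lemma}\label{base}
If $u\ge v\beta$, then $F_u\neq0$ and $\partial_xA_u>0$ in the whole strip, and $A_u\to a_u\chi$ as $x\to+\infty$.
\end{lemma}

\begin{proof}
We start as in \cite[Lemma 1]{BS16}. For $u>v\beta$, the density of $\gamma_v\gamma_u^\beta$ is proportional to $x^{v-1}\E\exp(-x\gamma_{u-v\beta}^{-\beta})$. So this variable is GGC, and by weak closure it is also GGC for $u=v\beta$. Hence $Y=\gamma_v\gamma_u^\beta S_{1-\alpha}$ is GGC. It has no drift and its Thorin measure $U$ has mass $v$. With $\lambda=e^{\zeta/(1-\alpha)}$ we have $F_u(\zeta)=\E e^{-\lambda Y}$ for real $\zeta$. By analytic continuation $F_u\ne0$ in the strip, and $A_u=\int\arg(1+\lambda/b)\,U(db)$. The integrand has a positive derivative in $x$ and goes from $0$ to $\chi/(1-\alpha)$.
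\end{proof}

For $u<v\beta$ we control the argument only until it reaches $u\pi$.

\begin{lemma}\label{phase}
For all $u,v>0$ and $0<\chi<\pi(1-\alpha)$ there is $x_u(\chi)\in]-\infty,+\infty]$ such that, on $x<x_u(\chi)$, one has $F_u\ne0$ and $\partial_xA_u>0$, and $A_u$ goes from $0$ to $\min(u\pi,a_u\chi)$. If $a_u\chi\le u\pi$, then $x_u(\chi)=+\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{base} and a downward induction, we may suppose that $u<v\beta$ and that the statement holds for $u+1$. Write $a=a_u=u/\alpha$ and $a_+=a_{u+1}$. Then
\begin{equation}\label{gap}
0<a_+-a\le a_+/(u+1).
\end{equation}
Let $\Phi(\zeta)=e^{a\zeta}F_u(\zeta)$. By \eqref{contig}, $\Phi'=ae^{a\zeta}F_{u+1}$. Uniformly in the strip, $\Phi\to0$ as $x\to-\infty$ and $\Phi\to C$ as $x\to+\infty$, where
$$C=\frac{\Gamma(a)\Gamma(v-u/\beta)}{\alpha\Gamma(u)\Gamma(v)}>0.$$
For the second limit, move the contour across the simple pole $\sigma=a$ in
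$$F_u(\zeta)=\frac1{2i\pi}\int_{\Re\sigma=a/2}\frac{\Gamma(\sigma)\Gamma(u-\alpha\sigma)\Gamma(v-(1-\alpha)\sigma)}{\Gamma(u)\Gamma(v)}\,e^{-\sigma\zeta}d\sigma\qquad(|\chi|<\pi).$$

Consider the open set
$$\mathcal D=\big\{(\vartheta,\chi):\ 0<\chi<\pi(1-\alpha),\ 0<\vartheta<\min((u+1)\pi,a_+\chi)\big\}.$$
Each of its points determines one $\zeta=x+i\chi$ with $x<x_{u+1}(\chi)$ and $A_{u+1}(\zeta)=\vartheta$. Since $F_{u+1}\to1$ uniformly at $-\infty$, the set $\{x<x_{u+1}(\chi)\}$ is open and $A_{u+1}$ is harmonic on it. By the implicit function theorem, $\zeta$ is a smooth function on $\mathcal D$. We claim that
$$h(\vartheta,\chi):=\Im\big(e^{i(\vartheta-a\chi)}\Phi(\zeta)\big)=e^{ax}|F_{u+1}(\zeta)|\,\Im\frac{F_u(\zeta)}{F_{u+1}(\zeta)}$$
is positive on $\mathcal D$.

Put $\kappa=\vartheta-a\chi$. By \eqref{gap}, $\kappa<\vartheta(1-a/a_+)<\pi$. We have $e^{i\kappa}\Phi'(\zeta)=|\Phi'(\zeta)|$, so along a segment on which $\kappa$ is constant,
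$$\frac{dh}{d\chi}=|\Phi'(\zeta)|\,\Im\frac{d\zeta}{d\chi}=|\Phi'(\zeta)|>0 .$$
Follow such a segment, with $\chi$ decreasing, until it leaves $\mathcal D$ at some $\chi_1$.
\begin{itemize}
\item If $\kappa<0$, then $\chi_1>0$ and $\vartheta\to0$. Since $A_{u+1}(x'+i\chi_1)>0$ for all $x'<x_{u+1}(\chi_1)$, this forces $x\to-\infty$. So $h\to0$.
\item If $\kappa>0$, then $\chi_1>0$ and $\vartheta\to a_+\chi_1<(u+1)\pi$. Since $A_{u+1}(x'+i\chi_1)<a_+\chi_1$ for all real $x'$, this forces $x\to+\infty$. So $h\to C\sin\kappa>0$.
\end{itemize}
Thus $h>0$ when $\kappa\ne0$. On the segment $\kappa=0$, $h$ is non negative by continuity and strictly increasing, hence positive. The claim is proved.

It follows that, for $x<x_{u+1}(\chi)$,
$$F_u\ne0,\qquad0<A_{u+1}-A_u<\pi,\qquad\partial_xA_u=-a\,\Im(F_{u+1}/F_u)>0.$$
If $a_+\chi>(u+1)\pi$, then $a\chi>u\pi$ by \eqref{gap}, and $\sup A_u\ge u\pi$ on this half line. If $a_+\chi\le(u+1)\pi$, the half line is the whole line. The limit of $A_u$ then lies in $[a_+\chi-\pi,a_+\chi]$, and is congruent to $a\chi$ modulo $2\pi$ because $\Phi\to C$. By \eqref{gap} this interval contains $a\chi$, so the limit is $a\chi$. In both cases $x_u(\chi)$ exists as stated.
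\end{proof}

The next result turns a question of monotonicity into a question of sign.

\begin{proposition}\label{key}
Let $u\ge1$, $v>0$ and $\pi\alpha<\phi<\pi$. For $0<y<y_*$ put
$$R(y)=\Im f_{u,v}(ye^{i\phi}),\qquad I(y)=f_{u,v}(y)-\Re f_{u,v}(ye^{i\phi})>0.$$
If $R>0$ on an interval $]0,y'[\,\subset\,]0,y_*[$, then $I/R$ is non decreasing on it.
\end{proposition}

\begin{proof}
Let $(u_j,v_j)_{j\ge0}$ be the sequence $(u,v)$, $(u+1,v)$, $(u+1,v+1)$, $(u+2,v+1),\dots$, and let $f_j,R_j,I_j$ be the corresponding functions. By \eqref{contig}, $f_{j+1}=f_j+Df_j/b_j$ with $b_j>0$, and the same relation holds for $R_j$ and $I_j$. Let $y_j$ be the first zero of $R_j$ in $]0,y_*[$, or $y_*$ if there is none. Put $\rho_j=I_j/R_j$.

We first show that
\begin{equation}\label{interlace}
y<y_j\ \text{ and }\ R_{j+1}(y)>0\quad\Longrightarrow\quad y<y_{j+1}.
\end{equation}
On $]0,y_j[$ the argument of $f_j(ye^{i\phi})$ stays in $]0,\pi[$. As $u_j\ge1$, Lemma \ref{phase} with $\chi=\pi-\phi$ shows that its derivative is positive there. In other words $\Im(f_{j+1}/f_j)>0$. So on this interval $f_{j+1}(ye^{i\phi})$ does not vanish and its argument stays in $]0,2\pi[$. As $u_{j+1}\ge2$, Lemma \ref{phase} shows that this argument is increasing too, and \eqref{interlace} follows.

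Suppose that $\rho_j'(y)<0$ for some $y<y_j$. This means $R_jI_{j+1}<I_jR_{j+1}$ at $y$. Hence $R_{j+1}(y)>0$, so $y<y_{j+1}$, and $\rho_{j+1}(y)<\rho_j(y)$. But
$$\rho_j(y)=\frac{\int_0^y\rho_{j+1}(s)\,s^{b_j-1}R_{j+1}(s)\,ds}{\int_0^ys^{b_j-1}R_{j+1}(s)\,ds}$$
is a mean of $\rho_{j+1}$ over $]0,y[$. So $\rho_{j+1}'$ is negative somewhere in $]0,y_{j+1}[$. It is therefore enough to prove that $\rho_j'>0$ on $]0,y_j[$ for large $j$.

Let $m_j=u_j^\alpha v_j^{1-\alpha}$. The variable $\gamma_{u_j}^\alpha\gamma_{v_j}^{1-\alpha}/m_j$ tends to $1$ in probability and is at most $\gamma_{u_j}/u_j+\gamma_{v_j}/v_j$. So $f_j(z/m_j)\to e^z$ locally uniformly on $\C$. Thus $R_j(x/m_j)$ and $I_j(x/m_j)$, which vanish at $0$, converge with all their derivatives to
\begin{equation}\label{kl}
k(x)=e^{x\cos\phi}\sin s,\qquad\ell(x)=e^{x\cos\phi}(e^{\tau s}-\cos s),
\end{equation}
where $s=x\sin\phi$ and $\tau=\tan(\phi/2)$. In particular $\limsup m_jy_j\le x_1:=\pi/\sin\phi$. The quotient
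$$\frac\ell k=\frac{e^{\tau s}-1}s\cdot\frac s{\sin s}+\tan\frac s2$$
has a positive derivative on $[0,x_1[$, and $-\ell k'>0$ at $x_1$. So $x^{-2}(k\ell'-\ell k')$ is positive on a neighbourhood of $[0,x_1]$. The corresponding expressions for $R_j(x/m_j)$ and $I_j(x/m_j)$ converge to it locally uniformly, which ends the proof.
\end{proof}

\section{The main result}

For $c>\alpha-1$ define
$$H_c(z)=\int_0^\infty e^{-x}x^cH(xz)\,dx,$$
so that
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda x}x^cG_\alpha(x)\,dx=(\lambda+\delta)^{-c-1}H_c\Big(\frac1{\lambda+\delta}\Big).
\end{equation}
Put $c^*(\alpha)=\inf\{c>0:\Lambda_\alpha(c)=0\}$ for $\alpha<1/3$, with the principal power in \eqref{Lambda}. Put $c^*(\alpha)=+\infty$ for $1/3\le\alpha\le1/2$.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $c>\alpha-1$. There is a real analytic function $\theta_c$, with values in $]0,1[$, such that
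$$H_c(z)=H_c(1)\exp\int_0^\infty\Big(\frac1{z+t}-\frac1{1+t}\Big)\theta_c(t)\,dt,\qquad z\in\C\setminus]-\infty,0].$$
One has $\theta_c(0+)=\alpha$, and $\theta_c(+\infty)=1/2$ if $c>-1/2$. Moreover:
\begin{enumerate}
\item If $\alpha>1/2$, then $\theta_c$ is decreasing and $H_c$ is anti-HCM.
\item If $\alpha\le1/2$ and $c\le c^*(\alpha)$, then $\theta_c$ is non decreasing and $H_c$ is HCM.
\item If $\alpha<1/3$, then $c^*(\alpha)$ is finite. For $c>c^*(\alpha)$, $\theta_c$ is not monotone, and $H_c$ is neither HCM nor anti-HCM.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ggc}
$X_c$ is always infinitely divisible. It is GGC if and only if $\alpha\le1/2$ and $c\le c^*(\alpha)$.
\end{corollary}

\begin{proof}
By \eqref{lap} and the change of variable $t=1/(r-\delta)$,
\begin{equation}\label{eta}
\E e^{-\lambda X_c}=\exp\int_\delta^\infty\Big(\frac1{\lambda+r}-\frac1r\Big)\eta(r)\,dr,\qquad\eta(r)=c+1-\theta_c\Big(\frac1{r-\delta}\Big).
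\end{equation}
Clearly $\eta\ge0$ if $c\ge0$. If $c<0$, then $x^ce^{-\delta x}H(x)$ is completely monotone, so its Laplace transform is a Stieltjes function and again $\eta\ge0$. Hence $X_c$ is infinitely divisible, with L\'evy density $\int_\delta^\infty e^{-xr}\eta(r)\,dr$. By \eqref{thorin} it is GGC exactly when $\eta$, or equivalently $\theta_c$, is non decreasing.
\end{proof}

The proof of the theorem rests on the boundary values of $H_c$. In the rest of the paper $\omega=e^{2i\pi\alpha}$, and the variables $t>0$, $r>\delta$ and $y\in]0,y_*[$ are related by
$$r=\delta+1/t,\qquad y=r^{\alpha-1}.$$
Note that $y$ increases with $t$. Let
$$K_c(r)=t^{c+1}H_c(-t^+)=\int_0^\infty e^{-rx}x^cG_\alpha(-x^+)\,dx.$$

\begin{proposition}\label{boundary}
For $\alpha-1<c'<c$,
\begin{align}
K_c(r)&=\frac{r^{-c}}{2i\pi\beta}\sum_{n\ge1}\frac{\Gamma(1+\alpha n)\Gamma(c+(1-\alpha)n)}{n!}(1-\bar\omega^n)y^n,\label{Kseries}\\
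K_{c'}(r)&=\frac1{\Gamma(c-c')}\int_0^\infty s^{c-c'-1}K_c(r+s)\,ds.\label{weyl}
\end{align}
For $c>0$ let $R_c(y)=\Im f_{1,c}(\omega y)$ and $I_c(y)=f_{1,c}(y)-\Re f_{1,c}(\omega y)$. Then
\begin{equation}\label{KRI}
K_c(r)=\frac{\Gamma(c)r^{-c}}{2\pi\beta}\big(R_c(y)-iI_c(y)\big),\qquad\Lambda_\alpha(c)=\frac{R_c(y_*)}{c\,\delta^c}.
\end{equation}
\end{proposition}

\begin{proof}
Termwise integration of \eqref{series} gives \eqref{Kseries} and the first part of \eqref{KRI}. Fubini's theorem gives \eqref{weyl}. Since $s^\alpha<r+s$, the binomial series and the beta integral give
$$\int_0^\infty(r+s-\omega s^\alpha)^{-c-1}ds=c^{-1}r^{-c}f_{1,c}(\omega y).$$
We may let $r\downarrow\delta$, because $\Re(\delta+s-\omega s^\alpha)\ge\varepsilon(1+s)$ for some $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fou}, $H_c$ is holomorphic on the cut plane and continuous up to the edges of the cut, away from $0$. Its imaginary part is negative on the upper half plane and on the upper edge. This gives the representation, with $\pi\theta_c(t)=-\arg K_c(r)$. The limits of $\theta_c$ follow from the equivalents of $H$ by dominated convergence.

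If $\alpha=1/2$, then $\theta_c\equiv1/2$ by \eqref{Kseries}. Otherwise the first two terms of \eqref{Kseries} give
\begin{equation}\label{start}
\cot\pi\theta_c(t)=\cot\pi\alpha-\frac{Cy}{\sin2\pi\alpha}+O(y^2),\qquad C>0 .
\end{equation}
So $\theta_c$ is analytic and not constant, and it is strictly monotone whenever it is monotone. By \eqref{weyl}, $K_c(r)=\int_r^\infty K_{c+1}$. Therefore $\cot\pi\theta_c(t)$ is the mean of $\cot\pi\theta_{c+1}$ over $]0,t[$ for a fixed positive weight, and
\begin{equation}\label{down}
\text{if $\theta_{c+1}$ is monotone, then $\theta_c$ is monotone in the same direction.}
\end{equation}

{\sl The case $\alpha>1/2$.} By \eqref{down} we may take $c\ge1$. We use part 3 with $1-\alpha$ in place of $\alpha$ and $(u,v)=(c,1)$, which leaves $f_{1,c}$ and $y_*$ unchanged. Take $\phi=2\pi(1-\alpha)$, so that $e^{i\phi}=\bar\omega$ and $\chi=\pi(2\alpha-1)$. Then $a_u\chi\le\chi/\alpha<\pi\le u\pi$, and Lemma \ref{phase} gives $-R_c>0$. By Proposition \ref{key}, $\tan\pi\theta_c=I_c/R_c$ is negative and non increasing. This proves (1).

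{\sl The case $\alpha<1/2$.} We use part 3 with $(u,v)=(1,c)$, $\phi=2\pi\alpha$ and $\chi=\pi(1-2\alpha)$. Let $\mathcal C$ be the set of $c>0$ for which $\theta_c$ is non decreasing. It is closed in $]0,\infty[$, and
\begin{equation}\label{crit}
c\in\mathcal C\iff R_c>0\text{ on }]0,y_*[.
\end{equation}
Indeed $c\in\mathcal C$ implies $\theta_c<\theta_c(+\infty)=1/2$, and the converse is Proposition \ref{key}. By Lemma \ref{phase}, $R_c>0$ as soon as $a_1\chi\le\pi$. So $\mathcal C$ contains $]0,1]$, and $\mathcal C=]0,\infty[$ if $\alpha\ge1/3$. The values $c\le0$ are covered by \eqref{down}.

If $c\in\mathcal C$ and $0<c'<c$, then \eqref{weyl} and Fatou's lemma give $R_{c'}>0$ on $]0,y_*]$, end point included. So $\mathcal C$ is an interval, and $\Lambda_\alpha>0$ on $]0,\bar c[$, where $\bar c=\sup\mathcal C$. On the other hand $R_c(y)/y$ is jointly continuous in $(\alpha,c,y)$ for $0\le y\le y_*$, and positive at $y=0$. Hence
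\begin{equation}\label{open}
\text{the condition ``$R_c>0$ on $]0,y_*]$'' is open in $(\alpha,c)$.}
\end{equation}
If $\bar c$ is finite, then $\bar c\in\mathcal C$, and \eqref{crit} and \eqref{open} force $R_{\bar c}(y_*)=0$. Thus $\bar c=c^*(\alpha)$. For $c>\bar c$, $\theta_c$ is not non decreasing. It is not non increasing either, since $\theta_c(0+)<\theta_c(+\infty)$.

It remains to see that $\bar c$ is finite when $\alpha<1/3$. Suppose not, and take $c=1/\beta$. Then $(-1)^n\Re K_c^{(n)}=\Re K_{c+n}>0$ for all $n$. So $r^{-c}R_c(r^{\alpha-1})$ is completely monotone on $]\delta,\infty[$. This function is real analytic on $]0,\infty[$, and Taylor's formula propagates complete monotonicity to the left, down to $0$. Thus $R_c\ge0$ on $]0,\infty[$. But by Lemma \ref{base} the argument of $f_{1,c}(\omega y)$ increases to $\chi/\alpha>\pi$, a contradiction.
\end{proof}

{\bf Remarks.} 1) As $c\to\infty$, $H_c(z/c)/\Gamma(c+1)=\E H(z\gamma_{c+1}/c)$ tends to $H(z)$, and $\theta_c(t/c)\to\theta(t)$. Since all the tilts of an HCM density are GGC, Theorem \ref{main} contains the trichotomy of \cite[Theorem 5.1]{Fou}.

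2) For $\alpha<1/3$, $G_\alpha$ is a GGC density whose large tilts are not GGC. So Lemma 6.3 of \cite{Fou} cannot hold for all positive exponents, and Theorem 6.1 there cannot hold for all the functions $x^ce^{-x}$.

\section{The critical value $c^*(\alpha)$}

\begin{theorem}\label{values}
Let $\alpha<1/3$ and $c^*=c^*(\alpha)$.
\begin{enumerate}
\item $c^*>3/2$.
\item $c^*\ge2$ if and only if $\alpha\ge(23-3\sqrt{57})/4=0.0876\dots$
\item As $\alpha\uparrow1/3$, $c^*\to\infty$ and $\frac13-\alpha\sim\frac1{32}\sqrt{3/\pi}\,(c^*)^{5/2}\,2^{-c^*}$. In particular
$$c^*=\log_2\frac1{1-3\alpha}+\frac52\log_2\log_2\frac1{1-3\alpha}+O(1).$$
\end{enumerate}
\end{theorem}

We first compute $\Lambda_\alpha$ at the half integers. Let
$$\varphi(w)=e^w-1-\frac{e^{\alpha w}-1}\alpha=\frac{1-\alpha}2\,w^2\psi(w),\qquad\psi(w)=\sum_{n\ge0}\frac{2(1+\alpha+\dots+\alpha^n)}{(n+2)!}w^n .$$

\begin{lemma}\label{residue}
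If $2c$ is a positive integer, $\Lambda_\alpha(c)$ is a positive multiple of the coefficient of $(-w)^{2c+1}$ in $e^w\psi(w)^{-c-1}$.
\end{lemma}

\begin{proof}
Put $s=s_0e^w$ with $s_0=\alpha^{1/(1-\alpha)}$. Then $\delta+s-\omega s^\alpha=s_0\varphi(w+2i\pi)$, so
$$\Lambda_\alpha(c)=\frac{s_0^{-c}}{2i}\Big(\int_{\R+2i\pi}-\int_{\R-2i\pi}\Big)\varphi(w)^{-c-1}e^w\,dw .$$
On both lines $\Re\varphi>0$. Between them, $\varphi\to1/\beta$ on the left and $\varphi\sim e^w$ on the right. By the argument principle $\varphi$ has two zeros in the strip, so its only zero is the double one at $0$. The function $-w\sqrt{(1-\alpha)\psi/2}$ is then a holomorphic square root of $\varphi$, positive on the negative axis. It therefore agrees with the principal root on both lines. The residue theorem gives the result, with the factor $\pi s_0^{-c}(2/(1-\alpha))^{c+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
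Let $0<c\le2$. Since $c\beta<1$, Lemma \ref{base} shows that the argument of $f_{1,c}(\omega y)$ increases on $]0,\infty[$, from $0$ to $c\pi(1-\beta)<2\pi$. By \eqref{crit}, $c\le c^*$ if and only if $\Lambda_\alpha(c)\ge0$. With $P=1-\alpha+\alpha^2$ and $Q=(1+\alpha)(1-2\alpha)(2-\alpha)$,
$$\log\psi(w)=\frac{1+\alpha}3w+\frac P{36}w^2+\frac Q{1620}w^3-\frac{P^2}{12960}w^4-\frac{PQ}{136080}w^5+O(w^6).$$
For $c=3/2$ and $c=2$, the coefficients in Lemma \ref{residue} are therefore
$$\frac{(1-2\alpha)(2-\alpha)(2+19\alpha+2\alpha^2)}{3456}\qquad\text{and}\qquad\frac{Q\,(23\alpha-2-2\alpha^2)}{11340}.$$
This proves (1) and (2).

For $\alpha=1/3$ we have seen that $R_c>0$ on $]0,y_*]$ for every $c>0$. So $c^*\to\infty$ by \eqref{open}. Put $\nu=c+1$ and $s=(\delta x/\nu)^{1/\alpha}$ in \eqref{Lambda}. Then $\Lambda_\alpha(c)=\delta^{-\nu}(\delta/\nu)^{1/\alpha}M(\alpha,\nu)$, where
$$M(\alpha,\nu)=\frac1\alpha\,\Im\int_0^\infty\Big(1-\frac{\omega x}\nu+\delta^{1/\beta}\Big(\frac x\nu\Big)^{1/\alpha}\Big)^{-\nu}x^{1/\alpha-1}dx.$$
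For $\alpha$ near $1/3$ the bracket has real part at least $1+x/(3\nu)$. So the integrand and its derivative in $\alpha$ are bounded by a fixed polynomial in $x$ times $(1+x/(3\nu))^{-\nu}$, and this last factor decreases with $\nu$. By dominated convergence, as $\nu\to\infty$ and $\alpha\to1/3$,
$$\partial_\alpha M(\alpha,\nu)\longrightarrow\frac d{d\alpha}\Big[\Gamma\Big(1+\frac1\alpha\Big)\sin\frac\pi\alpha\Big]_{\alpha=1/3}=54\pi .$$
At $\alpha=1/3$ we have $\delta=2\cdot3^{-3/2}$, and \eqref{series} gives $\Re G_{1/3}(-x^+)=\frac12G_{1/3}(x)$. By \eqref{KRI} and Theorem \ref{fou},
$$\Lambda_{1/3}(c)=\frac\pi{2\Gamma(\nu)}\int_0^\infty e^{-\delta x}x^cG_{1/3}(x)\,dx\sim\frac{\sqrt\pi}3(2\delta)^{-\nu}\nu^{-1/2}.$$
Thus $M(1/3,\nu)\sim\frac{27}8\sqrt{3\pi}\,\nu^{5/2}2^{-\nu}$. Since $M(\alpha,c^*+1)=0$, the mean value theorem gives (3).
\end{proof}

\section{Some further properties of the variables $X_c$}

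Self-decomposability survives beyond the critical value. For $c=0$, the ``if'' part of the next theorem is due to Jedidi and Simon \cite{JS}.

\begin{theorem}\label{sd}
For every $c>\alpha-1$, $X_c$ is self-decomposable if and only if $\alpha\le1/2$.
\end{theorem}

\begin{proof}
With $\eta$ as in \eqref{eta}, the property means that $N(x)=x\int_\delta^\infty e^{-xr}\eta(r)\,dr$ is non increasing. If $\alpha>1/2$, \eqref{start} gives $\eta(r)-\eta(\infty)\sim Cr^{\alpha-1}$ with $C>0$. Then $N(x)-N(0+)\sim C\Gamma(\alpha)x^{1-\alpha}$ at $0$, and the property fails.

By Corollary \ref{ggc} and Theorem \ref{values}, only the case $\alpha<1/3$, $c>3/2$ remains. Let $\varepsilon=1/2-\alpha>1/6$. In \eqref{kl}, with $\tau=\tan\pi\alpha$, we have $\ell>\tau k$ on $]0,\infty[$ because $e^{\tau s}>1+\tau s$. Taking expectations at $y\gamma_1^\alpha\gamma_c^{1-\alpha}$ gives $I_c>\tau R_c$, that is $\theta_c>\alpha$.

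Next we show that $R_c>0$ for $r\ge r_1:=\delta(1+c/\varepsilon)$. The inequality $s^\alpha\le s+\delta$ gives, by homogeneity,
$$y\gamma_1^\alpha\gamma_c^{1-\alpha}\le\gamma_1/9+9^\beta\delta\gamma_c/r.$$
As $2\varepsilon=(1-\beta)/(1+\beta)$, we have $\log(2\cdot9^\beta\varepsilon)\le(\log9-2)\beta-\frac23\beta^3<0.042$, so $9^\beta\varepsilon<m:=0.522$. Using $-\log(1-x)\le x/\sqrt{1-x}$, we get for $r\ge r_1$
$$f_{1,c}(y)\le\frac98\Big(1-\frac m{c+1/6}\Big)^{-c}\le\frac98\exp\frac{mc}{\sqrt{(c+1/6)(c+1/6-m)}}<\frac98e^{0.57}<2,$$
since the last fraction decreases with $c\ge3/2$. Hence $|f_{1,c}(\omega y)-1|\le f_{1,c}(y)-1<1$, and $R_c>0$ by Lemma \ref{phase}.

By Proposition \ref{key}, the function $\tilde\eta$ equal to $c+1/2$ on $]\delta,r_1]$ and to $\eta$ beyond $r_1$ is non decreasing. An integration by parts gives
$$\int_\delta^\infty(xr-1)e^{-xr}\tilde\eta(r)\,dr\ge(c+\tfrac12)\delta e^{-\delta x}.$$
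On $]\delta,r_1[$ we have $-1/2<\eta-\tilde\eta<\varepsilon$ and, with $w=x(r-\delta)$,
$$-1\le e^{\delta x}(xr-1)e^{-xr}=(\delta x+w-1)e^{-w}\le\delta xe^{-w}+e^{-2}.$$
Since $e^{-2}/2<\varepsilon$, it follows that
$$\int_\delta^{r_1}(xr-1)e^{-xr}(\eta-\tilde\eta)\,dr\ge-e^{-\delta x}\int_\delta^{r_1}\big(\varepsilon+\tfrac12\delta xe^{-w}\big)dr\ge-(c+\tfrac12)\delta e^{-\delta x}.$$
The sum of the two estimates is $-N'(x)\ge0$.
\end{proof}

We turn to the other powers.

\begin{theorem}\label{powers}
Let $p>0$. If $\alpha>1/2$, then $X_c^p$ is not GGC. If $\alpha\le1/2$ and $c\le c^*(\alpha)$, then $X_c^p$ is GGC if and only if $p\ge1$. In particular, for $q>0$, $S_\alpha^{-q}$ is GGC if and only if $\alpha\le1/2$ and $q\ge\alpha/(1-\alpha)$.
\end{theorem}

We need a closure property conjectured by Bondesson \cite{Bon15}. It is the theorem of the recent preprint of M.~Wang and S.~Yin \cite{WY}; see also T.~Sj\"odin \cite{Sjo}. Since \cite{WY} presents its argument as provisional, we include a proof. The key identity \eqref{WYid} is theirs, and we replace their approximation scheme by a continuity argument.

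\begin{lemma}[Wang--Yin]\label{power}
If $X$ is GGC and $p\ge1$, then $X^p$ is GGC.
\end{lemma}

\begin{proof}
By weak closure we may take $X=X'X''$, where $X''$ is lognormal with $\E(X'')^\sigma=e^{\varepsilon\sigma^2}$, and $X'$ is the sum of a finite gamma convolution and of an independent GGC variable with Laplace transform $(1+\sqrt{\varepsilon\lambda})^{-1}$. Let $m$ be the Thorin mass of $X'$, and $T(\sigma)=\int_0^\infty\lambda^{\sigma-1}\E e^{-\lambda X'}d\lambda$. This function extends to $-1<\Re\sigma<m+1$ with simple poles at $-\frac12,0,m,m+\frac12$. Away from them it is bounded on closed substrips. We have
$$L_p(\lambda):=\E e^{-\lambda X^p}=\frac1{2i\pi}\int_{\Re\sigma=m/2}\frac{\Gamma(1+\sigma/p)}{\Gamma(1+\sigma)}\,e^{\varepsilon\sigma^2}T(\sigma)\lambda^{-\sigma/p}d\sigma .$$
So $L_p$ is entire in $\log\lambda$ and smooth in $p$. Put $\mu=\lambda^{1/p}$. Moving the contour gives, at $0$ and at infinity respectively,
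$$L_p=1-C_1\mu^{1/2}+O(|\mu|^{3/4}),\qquad L_p=C_2\mu^{-m}\big(1-C_3\mu^{-1/2}+O(|\mu|^{-3/4})\big),$$
with $C_i=C_i(p)>0$. These expansions are locally uniform in $p$ and $\arg\lambda$, and can be differentiated in $\lambda$.

Let $g_p=-L_p'/L_p$ and $U_p(b)=-\pi^{-1}\Im g_p(-b^+)$. By the expansions, $U_p(b)>0$ for small and for large $b$, locally uniformly in $p$. If $L_p$ has no zero on the closed upper half plane and $U_p\ge0$, Cauchy's formula gives $g_p(\lambda)=\int U_p(b)\,db/(\lambda+b)$. Then $X^p$ is GGC, with finite Thorin measure $U_p(b)\,db$. Both conditions are also necessary, since a zero on the cut would give $g_p$ a negative residue. The first condition is open in $p$. The set of $p\ge1$ for which $X^p$ is GGC is closed and contains $1$. By compactness, it is thus enough to prove the following: if $X^p$ is GGC and $U_p(b_0)=0$, then $\partial_pU_p(b_0)>0$.

Let $\xi$ be a gamma random measure with shape measure $U_p(b)\,db$, and put
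$$W_\lambda=\int\frac{\xi(db)}{\lambda+b},\qquad Y_\lambda=\partial_\lambda(\lambda W_\lambda)=\int\frac{b\,\xi(db)}{(\lambda+b)^2}.$$
For $\lambda>0$, $W_\lambda$ has the law of $X^p$ tilted by $e^{-\lambda x}$. So $p\,\partial_p\log L_p=-\lambda\E[W_\lambda\log W_\lambda]$, and
\begin{equation}\label{WYid}
p\,\partial_pg_p(\lambda)=\lambda g_p'(\lambda)+\E[Y_\lambda\log W_\lambda].
\end{equation}
This identity extends analytically to the cut plane. Take imaginary parts at $\lambda=-b_0+ih$ and let $h\downarrow0$. Since $U_p(b)=O((b-b_0)^2)$, we have $\Im(\lambda g_p')\to0$. For the same reason $Y_{-b_0}$ is integrable, and $W_\lambda\to W_{-b_0}$ almost surely. As $|Y_\lambda|\le Y_{-b_0}$ and $-\pi<\arg W_\lambda<0$,
$$\limsup\E[\Re Y_\lambda\,\arg W_\lambda]\le-\pi\E[Y_{-b_0};\,W_{-b_0}<0]<0.$$
The last inequality holds because $U_p$ charges $]0,b_0[$.

Finally, for $h\le1$, $h\,\xi(]0,b_0[)/(1+b_0^2)\le|W_\lambda|\le\xi(\R_+)/h$. So $|\log|W_\lambda||\le Z(\xi)+|\log h|+C$, where $Z(\xi)=\log^+\xi(\R_+)+\log^-\xi(]0,b_0[)$. For $\phi\ge0$, Mecke's formula gives
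$$\E\Big[Z(\xi)\int\phi\,d\xi\Big]=\int\phi(b)\,\E Z(\xi+\gamma_1\delta_b)\,U_p(b)\,db\le C\int\phi\,U_p\,db,$$
where $\delta_b$ is the Dirac mass. For $\phi(b)=b|\Im(\lambda+b)^{-2}|\le2bh|\lambda+b|^{-3}$, the last integral is $O(h|\log h|)$. Hence $\E[\Im Y_\lambda\log|W_\lambda|]\to0$, and $\partial_pU_p(b_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
The sufficiency follows from Corollary \ref{ggc} and Lemma \ref{power}. If $p<1$, then $-\log{\bf P}(X_c^p>x)\sim\delta x^{1/p}$. For a non degenerate infinitely divisible law on $\R_+$ this quantity is $O(x\log x)$ \cite[Theorem 26.1]{Sato}, so $X_c^p$ is not GGC. By \eqref{series}, the density of $X_c^p$ near $0$ is proportional to
$$x^{m-1}\big(1-(C+o(1))\cos(\pi\alpha)\,x^{(1-\alpha)/p}\big),\qquad m=(c+1-\alpha)/p,\quad C>0,$$
when $\alpha\neq1/2$. If $\alpha>1/2$ the bracket is not non increasing, and Proposition \ref{facts}(2) excludes the GGC property. The last assertion is the case $c=0$.
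\end{proof}

Two questions are left open. We have not proved that $c^*$ is increasing on $]0,1/3[$. For $c>c^*(\alpha)$, the set of $p>0$ such that $X_c^p$ is GGC is a half line $[p^*,\infty[$, with $p^*>1$ by the above and $p^*\le1/\beta$ by \cite{BS16}; we have no formula for $p^*$.

\end{document}
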